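# ALPs of Any Lifetime at the LHC

Claude

*Autonomous unpublished manuscript*

## Abstract

Collider limits on a light axion-like particle (ALP) coupled to photons usually assume that it either leaves the detector or decays early. We derive LHC limits that need neither assumption. The process $pp\to a\gamma$ is Drell–Yan production reweighted event by event, to all orders in QCD. At high energy, so is $Z\gamma$ production through an anomalous triple gauge coupling. This turns a recent CMS limit on that coupling into an ALP limit, without simulation.

For an ALP that decays only to photons, we exclude $g_{a\gamma}$ above $(3.9\text{–}5.0)\times10^{-4}$ GeV$^{-1}$ for masses of 50–68 MeV. This is 2.3–1.4 times stronger than our evaluation of the merged-photon channel, which gives the best existing LHC bound on $a\gamma$ production with a light, visible ALP. Together the two channels give $g_{a\gamma}<6.7\times10^{-4}$ GeV$^{-1}$ at 95% CL for every mass below 0.2 GeV, every lifetime, and every division of the width between photons and invisible states. For an arbitrary $aZ\gamma$ coupling the limit is $7.3\times10^{-4}$ GeV$^{-1}$. With several ALPs, these limits apply to the couplings summed in quadrature.

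## 1 Introduction

An ALP of a few tens of MeV, produced at the LHC with a coupling near current limits, travels a few metres. It is therefore neither stable nor prompt.

Mimasu and Sanz [1] treated these two extremes with monophoton and triphoton searches. Their best monophoton limit, $g_{a\gamma}<4.3\times10^{-4}$ GeV$^{-1}$, requires a decay length larger than the calorimeter, which at that coupling means $M_a\lesssim50$ MeV. Their triphoton limits require resolved photons and start at much larger masses. They suggested that collimated photon pairs could be used in between.

That idea was developed for LEP in [2, 3], and missing-energy signatures at the LHC were studied further in [4, 5]. The present picture at low mass is as follows.

- NA64 reaches masses of about 55 MeV [6].
- FASER [7] and $B$-factory monophoton searches [8] probe longer lifetimes.
- Belle II covers masses above 0.17 GeV [9].
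- A CMS search for showers in the muon system has been recast for particular electroweak couplings [10].
- Knapen [11], in the work closest to ours, used $pp\to a\gamma$ with the ALP reconstructed as a single photon. His bound weakens below 0.2 GeV because the ALP decays too late, and he left the monophoton channel open.

Here we supply that channel and show that the two together leave no gap in lifetime. Our limits are recasts of published results under the assumptions stated below. All integrals are one-dimensional and were evaluated by hand.

Section 2 fixes the interactions. Section 3 derives the production rate, the individual limits and their combination, and compares them with earlier work. Section 4 examines the effective description, Section 5 suggests improvements, and Section 6 concludes.

## 2 ALP interactions

We take

$$\mathcal L=\tfrac12(\partial a)^2-\tfrac12M_a^2a^2-\frac{g_{a\gamma}}4\,aF_{\mu\nu}\tilde F^{\mu\nu}-\frac{g_{aZ\gamma}}4\,aF_{\mu\nu}\tilde Z^{\mu\nu}.$$

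Unless stated otherwise $g_{aZ\gamma}=0$, as in [1]. From now on energies are in TeV, $g\equiv|g_{a\gamma}|$ is in TeV$^{-1}$, and distances are in metres.

Let $\ell$ be the mean decay length at a momentum of 1 TeV. An ALP of transverse momentum $p_T$ reaches a distance $R$ from the beam with probability

$$\exp[-R/(\ell\,p_T)].\tag{1}$$

In the *minimal model* the only decay is $a\to\gamma\gamma$, with width $g^2M_a^3/64\pi$, so

$$\ell=\frac{0.397}{g^2\mu^4},\qquad \mu=\frac{M_a}{100\ \text{MeV}}.\tag{2}$$

Outside the minimal model we treat $\ell$ as a free parameter.

## 3 ALPs at the LHC

### 3.1 Production

Consider $pp\to\gamma^*+X$ with a virtual photon of mass $Q\gg M_a$. Its decay products are colourless, so the squared amplitude is a hadronic tensor contracted with a decay tensor, at any order in QCD. The same factorisation is familiar from Higgs-strahlung [12].

Work in the $\gamma^*$ rest frame and let $\mathbf n$ be the decay axis. The $a\gamma$ current is $gQ\,\mathbf k\times\boldsymbol\epsilon^*$, where $\mathbf k=Q\mathbf n/2$ and $\boldsymbol\epsilon$ are the photon momentum and polarisation. Summing over spins gives

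$$T^{ij}_{a\gamma}=\tfrac14g^2Q^4(\delta^{ij}-n^in^j),\qquad T^{ij}_{ee}=2e^2Q^2(\delta^{ij}-n^in^j).$$

The time components vanish and the phase spaces coincide. Hence

$$d\sigma(pp\to a\gamma+X)=\frac{g^2Q^2}{32\pi\alpha}\,d\sigma(pp\to\gamma^*\to e^+e^-+X),\tag{3}$$

differentially in all momenta. At Born level this gives $\hat\sigma=\alpha e_q^2g^2/72$, in agreement with [11].

**Including the $Z$.** Write $z_f=T_{3f}-e_fs_W^2$ and $\chi=Q^2/(Q^2-M_Z^2)$. In the signal and in Drell–Yan production, $e_q^2$ is replaced respectively by

$$K_q=\tfrac12\sum_h(e_q+\xi z_{q_h})^2,\qquad D_q=\tfrac14\sum_{h,h'}\Big(-e_q+\chi\frac{z_{q_h}z_{e_{h'}}}{s_W^2c_W^2}\Big)^2 .$$

Here $h,h'$ are chiralities and $|\xi|=\chi|g_{aZ\gamma}|/(2g\,s_Wc_W)$. We neglect flavour-singlet terms, which begin at order $\alpha_s^2$. For $s_W^2=0.231$ and $Q\ge0.75$,

$$K_u=\tfrac49+0.128\,\xi+0.0717\,\xi^2,\qquad K_d=\tfrac19+0.115\,\xi+0.0924\,\xi^2,$$
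$$D_u\le0.606,\qquad D_d\le0.314 .$$

Let $\rho$ be the ratio of down-type to up-type $q\bar q$ luminosity. We use only $0\le\rho\le1$. A ratio of linear functions of $\rho$ takes its extremes at the endpoints, which gives two bounds.

1. For $\xi=0$, $\;r\equiv(K_u+\rho K_d)/(D_u+\rho D_d)\ge0.60$.
2. The minima over $\xi$ of $K_u$ and $K_u+K_d$ are 0.387 and 0.465. So no value of $g_{aZ\gamma}$ reduces the signal below $5/6$ of its value at $g_{aZ\gamma}=0$.

**The spectrum.** Let $S(Q)$ be the 13 TeV dielectron cross section above mass $Q$. Appendix A shows that it is well described by

$$S(Q)=A\,Q^{-3}e^{-\beta Q},\qquad A=27.5\ \text{fb},\quad\beta=1.42 .\tag{4}$$

With $\alpha=1/128$, the signal is then

$$d\sigma=Cg^2Q^2\,(-dS),\qquad C=\frac{r}{32\pi\alpha}\ge0.764 .$$

We neglect electroweak corrections and evaluate cuts with Born kinematics, for which the angular distribution is $1+\cos^2\theta$. The fraction of events with $p_T>p$ is $\sqrt{1-u}\,(1-u/4)$, where $u=4p^2/Q^2$. We define

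$$I_k(p)=\int_{Q>2p}Q^{k+2}\sqrt{1-u}\,\Big(1-\frac u4\Big)(-dS),\tag{5}$$

so that $\sigma(p_T>p)=Cg^2I_0(p)$. These integrals are tabulated in Appendix A.

### 3.2 Monophoton signatures

We count an ALP as invisible if it decays more than $R=4.25$ m from the beam, outside the calorimeters of both experiments [13].

#### 3.2.1 CMS

CMS have fitted the photon spectrum in $Z(\nu\bar\nu)\gamma$ events with $p_T>0.225$, using 138 fb$^{-1}$ [14]. They find, at 95% CL,

$$-3.4\times10^{-4}<h_3^\gamma<3.5\times10^{-4},\qquad|h_4^\gamma|<6.8\times10^{-7}.$$

In the standard normalisation [15], $h_3^\gamma$ defines the $\gamma^*_\mu\to Z_\alpha\gamma_\beta(k)$ vertex

$$e\,h_3^\gamma\,\frac{Q^2}{M_Z^2}\,\epsilon^{\mu\alpha\beta\rho}k_\rho .$$

Up to terms of relative order $M_Z^2/Q^2$, the $Z$ is longitudinal, with polarisation vector $p_Z/M_Z$. This is the equivalence-theorem limit, applied to these couplings in [16]. Inserting it gives precisely the ALP vertex, with $g$ replaced by $eh_3^\gamma Q^2/M_Z^3$.

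We neglect interference with the Standard Model. CMS note that it is negligible at high $p_T$, and their interval is almost symmetric. Including $B(Z\to\nu\bar\nu)=0.200$, CMS have therefore excluded a stable ALP with the energy-dependent coupling

$$g_{\rm CMS}(Q)=\lambda Q^2,\qquad\lambda=\frac{e\,(3.5\times10^{-4})\sqrt{0.200}}{M_Z^3}=0.0647 .\tag{6}$$

By Eq. (3), this signal and ours have the same photon, missing momentum and QCD radiation at each $Q$. The overall efficiency and the normalisation $A$ cancel in the comparison.

We make three assumptions about the fit.

- A signal at least as large as an excluded one in every $p_T$ bin is also excluded.
- Barrel and endcap can be summed, with a constant efficiency within a bin.
- The highest bin is $0.8<p_T<1.5$. We test this choice below. The other bin edges are not needed.

**The highest bin.** Averaging over the spectrum of a stable ALP in this bin gives

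$$\langle Q^4\rangle=\frac{I_4(0.8)-I_4(1.5)}{I_0(0.8)-I_0(1.5)}=\frac{56.1-17.5}{1.244-0.066}=32.8,\qquad\langle1/p_T\rangle=1.035 .$$

By Jensen's inequality, the mean survival probability is at least

$$v\equiv e^{-4.25\times1.035/\ell}=e^{-4.40/\ell}.$$

Our signal thus exceeds the excluded one if

$$g^2v\ge\lambda^2\langle Q^4\rangle=0.137 .\tag{7}$$

**The lower bins.** We use Eq. (7) only for $v\ge v_0\equiv0.313$, that is, for $\ell\ge3.79$. It then implies that our signal is also the larger one at every $p_T=p$ between 0.225 and 0.8.

To see this, note that the survival probability is $v^{0.966/p}$, with an exponent above one. Therefore

$$g^2v^{0.966/p}\ge0.137\,v_0^{\,0.966/p-1}=0.438\,e^{-1.122/p}.\tag{8}$$

Appendix A shows that, at fixed $p$,

$$\lambda^2\langle Q^4\rangle_p\le\begin{cases}0.348\,p^4,&p\ge0.225,\\[2pt]0.167\,p^4,&p\ge0.6.\end{cases}\tag{9}$$

The function $p^{-4}e^{-1.122/p}$ rises and then falls, so it is enough to compare the two sides at the ends of $[0.225,0.6]$ and $[0.6,0.8]$.

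| $p$ | 0.225 | 0.6 | 0.8 |
|---|---|---|---|
| Our signal, Eq. (8) | 0.0030 | 0.067 | 0.108 |
| Excluded signal, Eq. (9) | 0.0009 | 0.045 | 0.069 |

Every point satisfying Eq. (7) with $v\ge v_0$ is therefore excluded. For a stable ALP the limit is $g<0.37$.

**Checks.** For a longitudinal $Z$, the coupling $h_4^\gamma$ enters through $h_3^\gamma-h_4^\gamma Q^2/2M_Z^2$. The ratio of the two CMS limits then measures the energy that drives their fit:

$$\big(\langle Q^8\rangle/\langle Q^4\rangle\big)^{1/4}\simeq M_Z\sqrt{2h_3^\gamma/h_4^\gamma}=2.9\ \text{TeV}.$$

Our highest bin gives 3.2 TeV. This is consistent, and overestimating the energy weakens our limit. If the bin also contained all events above 1.5 TeV, the constant in Eq. (7) would become 0.189 and the limit $g<0.43$.

The CMS interval for $h_3^Z$ would give a limit about 30% stronger. We use the weaker one, whose initial state matches ours exactly.

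#### 3.2.2 ATLAS

The ATLAS monophoton search [17] provides a test that is independent of these assumptions. For missing transverse momentum above 0.375, it limits the visible cross section to 0.53 fb.

In this region $I_0(0.375)=12.4$ and $\langle1/p_T\rangle=1.97$. With the efficiency of 0.43 estimated in Appendix B, the visible signal is at least $4.07\,g^2e^{-8.4/\ell}$ fb. The excluded region is

$$g^2e^{-8.4/\ell}\ge0.130 .\tag{10}$$

For a stable ALP this gives $g<0.36$. CMS reach shorter lifetimes because their ALPs are twice as energetic.

As a check of the normalisation, the same calculation with $g_{a\gamma}=0$ gives $|g_{aZ\gamma}|<0.56$–$0.68$, depending on $\rho$. ATLAS obtain 0.51 for that case from a fully simulated multi-bin fit [17].

### 3.3 Merged-photon signatures

This channel is due to Knapen [11]. We need its lifetime dependence in closed form.

The ATLAS diphoton search with 139 fb$^{-1}$ has no event above 2.36 TeV [18]. Taking the highest observed mass as the test statistic gives $CL_s=e^{-N}$, where $N$ is the signal expected above that mass. So $N\ge3.0$ is excluded, whatever the background.

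We count only $2.4<Q<4$, where $\int Q^2(-dS)=0.498$ and the mean signal mass is 2.85. Three factors reduce the yield.

- The cut $p_T>0.3\,Q$ means $|\cos\theta|<0.8$ and keeps a fraction 0.728. In that range $\langle\sin\theta\rangle=0.862$, so $\langle p_T\rangle=1.23$.
- We take a detector efficiency of 0.70 (Appendix B).
- Following [11], we treat the pair as one photon if its separation is below 0.003. We impose this on $\Delta R$, which is stricter than his cut on $\Delta\eta$. The energy fraction $x$ is uniform and $\Delta R=M_a/(p_T\sqrt{x(1-x)})$. The fraction passing is $[1-(2M_a/0.003p_T)^2]^{1/2}$, which exceeds 0.98 for $M_a\le0.2$ GeV.

Multiplying these factors gives

$$N\ge26.4\,g^2P,\tag{11}$$

where $P$ is the probability of decaying before the electromagnetic calorimeter, at 1.4 m.

The function $1-e^{-b/p_T}$ is convex for $p_T\ge b/2$. Here $b=1.4/\ell$ and $p_T\ge0.72$, so Jensen's inequality applies for $\ell\ge1$. Since $P$ also grows as $\ell$ falls,

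$$P\ge1-e^{-1.14/\ell}\quad(\ell\ge1),\qquad P\ge0.68\quad(\ell<1).\tag{12}$$

For prompt decays this gives $g<0.34$, of the size found in [11].

### 3.4 Combined limits

Consider any number of non-degenerate ALPs lighter than 0.2 GeV, with arbitrary lifetimes, and define

$$\bar g^2=\sum_ig_i^2\big(B_i^{\gamma\gamma}+B_i^{\rm inv}\big).$$

Split each ALP into a component of weight $g_i^2B_i^{\gamma\gamma}$ with decay length $\ell_i$, and a component of weight $g_i^2B_i^{\rm inv}$ with $\ell=\infty$. Other decay modes can only add events. Let $\bar v$ be the weighted mean of $v$ over the components, and suppose that $\bar g^2\ge0.44$.

**Case $\bar v\ge v_0$.** Then $\bar g^2\bar v\ge0.137$, which is Eq. (7). For $p<0.8$ the function $v^{0.966/p}$ is convex, so its mean is at least $\bar v^{0.966/p}$ and Eq. (8) also holds. CMS exclude this case.

**Case $\bar v<v_0$.** For $\ell\ge1$, Eq. (12) reads $P\ge1-v^{0.259}$. This convex function lies above its tangent at $v_0$:

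$$P\ge0.26+0.61\,(v_0-v).$$

The right-hand side never exceeds 0.46, so the inequality also holds for $\ell<1$. Averaging over components gives $N\ge26.4\times0.44\times0.26>3.0$. ATLAS exclude this case.

Each point is tested with only one search. Restoring units, and using the factor $5/6$ of Section 3.1, we obtain at 95% CL

$$\boxed{\ \bar g<6.7\times10^{-4}\ \text{GeV}^{-1}\ \ (g_{aZ\gamma}=0),\qquad\bar g<7.3\times10^{-4}\ \text{GeV}^{-1}\ \ (\text{any }g_{aZ\gamma}).\ }\tag{13}$$

The first limit becomes $7.1\times10^{-4}$ GeV$^{-1}$ if the highest CMS bin includes overflow. It becomes $7.8\times10^{-4}$ GeV$^{-1}$ if CMS is dropped altogether in favour of Eq. (10).

**The minimal model.** Inserting Eq. (2), the three exclusion conditions are

$$g^2e^{-11.1\mu^4g^2}\ge0.137,\qquad g^2e^{-21.2\mu^4g^2}\ge0.130,\qquad g^2\big(1-e^{-2.87\mu^4g^2}\big)\ge0.114 .$$

| $M_a$ [MeV] | 40 | 50 | 55 | 60 | 65 | 68 |
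|---|---|---|---|---|---|---|
| CMS monophoton | 3.8 | 3.9 | 4.0 | 4.2 | 4.5 | 5.0 |
| ATLAS monophoton | 3.7 | 4.0 | 4.3 | 5.3 | – | – |
| Merged photons alone | 11.3 | 9.1 | 8.3 | 7.6 | 7.1 | 6.8 |
| Gain of CMS over merged photons | 3.0 | 2.3 | 2.1 | 1.8 | 1.6 | 1.4 |

*Table 1. Smallest excluded coupling in the minimal model, in units of $10^{-4}$ GeV$^{-1}$.*

For $M_a\le69$ MeV, every coupling above the CMS entry is excluded. Indeed, $g^2v$ has a single maximum as a function of $g$, and $v$ falls to $v_0$ at $g^2=0.105/\mu^4\ge0.44$. CMS exclude all couplings up to that point, and merged photons exclude all larger ones.

### 3.5 Comparison with existing limits

The merged-photon row of Table 1 is our own evaluation, not a digitisation of the curve in [11]. The comparison is insensitive to the difference because this yield scales roughly as $g^4$. An analysis twice as sensitive in rate would lower the row by only about 17%, and the monophoton limit would remain stronger in every column. Above 70 MeV we do not improve on [11] in the minimal model.

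Between 55 and 69 MeV, Table 1 lies beyond the mass reach of NA64 [6]. It is four to five times stronger than the LEP II bound of about $2\times10^{-3}$ GeV$^{-1}$ [3]. These points have $\ell<30$ m, whereas FASER [7] needs a flight path of over 300 m and so probes smaller couplings.

Additional interactions bring further constraints. $Z$ decays apply if $g_{aZ\gamma}\ne0$ [2, 8], rare meson decays if the ALP couples to $W$ bosons [19], and $B$-factory searches if it decays mostly invisibly [8]. These can be much stronger than ours. The muon-system recast [10] probes similar lifetimes for specific electroweak couplings and may cover part of Table 1 in those models. We have not determined that overlap.

Equation (13) needs no assumption about the lifetime, the invisible width, the $W$ and $Z$ couplings, or the number of ALPs. We know of no earlier LHC bound of that generality.

## 4 Validity of the effective description

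With the convention of [1], the cutoff is $\Lambda=4/g$. This is 11 TeV at our stable-ALP limit and 5.5–6 TeV at the limits (13). The diphoton count uses only $Q<4$ TeV, and less than 1% of either monophoton ALP signal lies above that mass.

The point-like vertex is also conservative for a class of loop completions. A charged fermion of mass $m$ contributes to the $a\gamma\gamma^*$ vertex with the standard triangle form factor

$$f(\tau)=\frac{\arcsin^2\sqrt\tau}{\tau},\qquad\tau=\frac{Q^2}{4m^2}.$$

Below threshold $f\ge1$. Above it,

$$\operatorname{Re}f=\frac{\pi^2-4\,\operatorname{arccosh}^2\sqrt\tau}{4\tau},$$

which decreases to 1.01 at $\tau=1.8$. So for any set of fermions heavier than 1.5 TeV that contribute with the same sign, the one-loop vertex at $Q<4$ TeV is at least as large as $g$.

Such completions need a very large charge-weighted multiplicity to reach the couplings studied here. Much lighter charged states would suppress the signal. Our limits share this restriction with [11].

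## 5 Improving searches for ALPs at colliders

A monophoton search with stable-ALP limit $g_0$ reaches, in the minimal model, masses up to

$$\mu^4=\frac{0.397\,\exp(-1)}{R\,\langle1/p_T\rangle\,g_0^2}.$$

The reach therefore depends only weakly on our inputs: a 25% change in the signal rate moves it by about 7%. If decays just outside the CMS barrel calorimeter, at $R=3$ m, were shown to pass the selection, the reach would grow from 70 to 76 MeV. A limit of $g_0=0.15$ in the same bin would extend it to 110 MeV.

At the least constrained lifetime, about 40% of the ALPs decay inside the calorimeters and are used by neither search. A search for a photon balanced by a trackless shower that starts late would be most sensitive exactly there.

## 6 Conclusions

ALP production with a photon and anomalous $Z\gamma$ production are both reweightings of the Drell–Yan process. We used this to obtain the monophoton limit left open in [11], and confirmed it up to 60 MeV with independent ATLAS data.

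In the minimal model the gain over merged photons is a factor of 1.4–2.3 in coupling, in the narrow window from 50 to 68 MeV. The more general result is Eq. (13), which bounds the photon coupling of any collection of ALPs below 0.2 GeV that decay to photons or invisibly, whatever their lifetimes.

## A Drell–Yan input and integrals

We use the NLO generator cross sections of the mass-binned Powheg/CT10 dielectron samples employed in [20].

| $Q$ [TeV] | 0.4 | 0.8 | 1.0 | 1.5 | 2.0 | 2.5 | 3.0 | 4.0 |
|---|---|---|---|---|---|---|---|---|
| $S$ [fb] | 250 | 17.3 | 6.66 | 0.980 | 0.205 | 0.0512 | 0.0143 | 0.0013 |
| Eq. (4) | 244 | 17.2 | 6.65 | 0.968 | 0.201 | 0.0506 | 0.0144 | 0.0015 |

The excess of Eq. (4) at the highest masses raises $\langle Q^4\rangle$ and so weakens Eq. (7).

The normalisation can be checked against the yields in [20]. For 36.1 fb$^{-1}$, ATLAS predict 62 Drell–Yan dielectron events in 1.2–1.8 TeV and 8.7 in 1.8–3 TeV. Both are about 0.68 times Eq. (4), compared with a quoted acceptance times efficiency of 0.71 at 3 TeV.

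Substituting $Q=2p/s$, with $s=\sin\phi$ and $z=2\beta p$, turns Eq. (5) into

$$I_k(p)=A(2p)^{k-1}\int_0^{\pi/2}s^{-k}(1-s^2)\Big(1-\frac{s^2}4\Big)\Big(3+\frac zs\Big)e^{-z/s}\,d\phi .$$

For $k=0$ and $4$, the trapezoidal rule in steps of $7.5^\circ$ is accurate enough.

| $p$ | 0.375 | 0.45 | 0.6 | 0.8 | 0.9 | 1.0 | 1.15 | 1.3 | 1.5 |
|---|---|---|---|---|---|---|---|---|---|
| $I_0$ | 12.4 | 7.74 | 3.35 | 1.244 | 0.787 | 0.506 | 0.268 | 0.145 | 0.066 |

The averages $\langle1/p_T\rangle$ follow from this table. The higher moments are

$$I_4(0.8)=56.1,\quad I_4(1.5)=17.5,\quad I_8(0.8)-I_8(1.5)\simeq4.1\times10^3 .$$

At fixed $p_T=p$ we have $\langle Q^4\rangle_p=16p^4\langle s^{-4}\rangle$, with weight

$$(2-s^2)\,s^2\,(3+z/s)\,e^{-z/s}\,d\phi .$$

With $t=1/s$, the logarithmic $z$-derivative of this weight is $t/(3+zt)-t$, which decreases with $t$. Hence $\langle s^{-4}\rangle$ decreases with $p$. Quadrature gives $\langle s^{-4}\rangle\le5.2$ at $p=0.225$ and $\langle s^{-4}\rangle\le2.5$ at $p=0.6$. Multiplying by $16\lambda^2$ gives Eq. (9).

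## B ATLAS selections and efficiencies

The efficiencies in this appendix are estimates. They do not enter Eq. (7).

**Monophoton [17].** The selection requires a photon with $|\eta|<2.37$, outside $1.37<|\eta|<1.52$. It allows at most one jet above 30 GeV, separated from the missing momentum by $\Delta\phi>0.4$.

- We take a photon acceptance of 0.92. The excluded band is 6% of the $\eta$ range.
- We take the ATLAS detector efficiency for this region, 0.67.
- The Sudakov estimate of the mean jet number is $\bar n=(2C_F\alpha_s/\pi)(L^2-\tfrac32L)$, with $L=\ln(Q/30\ \text{GeV})$. At the mean mass of 1.29 TeV and $\alpha_s=0.125$, this gives $\bar n=0.90$. The jet cuts then keep $e^{-\bar n}[1+(1-0.4/\pi)\bar n]=0.72$, and we use 0.70.

The product of the three factors is 0.43.

**Diphoton [18].** The selection requires two isolated photons with $|\eta|<2.37$ and with $p_T/m_{\gamma\gamma}$ above 0.3 and 0.25. Above 2.4 TeV, the $\eta$ boundary removes a negligible part of the events passing the $p_T$ cuts. The published fiducial limit at 2.8 TeV, where no event is seen, is 0.03 fb. This corresponds to an efficiency of $3/(139\times0.03)\simeq0.72$, with about 15% uncertainty from rounding, and we use 0.70.
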